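\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\N{\mathbb{N}}
\def\id{\mathrm{id}}
\def\Inv{\mathrm{Inv}}
\def\Fix{\mathrm{Fix}}
\def\pr{\mathrm{pr}}
\def\res{\mathrm{res}}

\title[Bruhat order and foldings]{Bruhat order, foldings, and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Poincar\'e polynomial $P_w(q)$ of a lower Bruhat interval with the
distance enumerator $R_w(q)$ of the inversion arrangement. In an arbitrary Coxeter
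group, we determine exactly when they are equal, and we show that a palindromic
$P_w(q)$ bounds $R_w(q)$ coefficientwise. Equality fails for a smooth Schubert variety
of affine type, which disproves a conjecture of Oh and Yoo. For every element of a
Weyl group, we prove that $R_w(q)\le P_w(q)$ for $q\ge1$, and that the coefficients of
$R_w(q)$ are bounded by the intersection Betti numbers of the Schubert variety. The
proofs rest on the convexity of fixed sets of foldings.
\end{abstract}

\maketitle

\section{Introduction}

For an element $w$ of a Coxeter group $W$, let $P_w(q):=\sum_{u\le w}q^{\ell(u)}$ be the
rank generating function of the Bruhat interval $[\id,w]$. Let $R_w(q)$ count the regions
of the {\it inversion arrangement\/} $\A_w$ by their distance from the base region.

Oh, Postnikov and Yoo \cite{OPY} proved that a permutation $w$ satisfies $P_w(q)=R_w(q)$
if and only if $P_w(q)$ is palindromic. Oh and Yoo \cite{OY}, and McAlmon, Oh and Yoo
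\cite{MOY}, extended this to all finite Weyl groups. Oh and Yoo conjectured it for all
Coxeter groups. These proofs, like Slofstra's proof that the arrangements are free
\cite{S}, use Billey-Postnikov decompositions and a case analysis. In infinite groups
such decompositions need not exist \cite{GG1}.

Our first result settles the problem for all Coxeter groups. If $P_w(q)$ is palindromic,
then $P_w(q)-R_w(q)$ has nonnegative coefficients. The difference vanishes exactly when
$w^{-1}u$ is a product of reflections in linearly independent roots for every $u\le w$.
This condition always holds in a finite group, so we get a uniform proof for all finite
Coxeter groups. It fails for a smooth Schubert variety of type $\tilde A_3$, so the
conjecture is false.

Our second result concerns arbitrary elements of Weyl groups, and it appears to be new
even for permutations. We show that $P_w(1+t)-R_w(1+t)$ has nonnegative coefficients.
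At $t=0$ this is the inequality of Hultman, Linusson, Shareshian and Sj\"ostrand
\cite{HLSS}. At any single $t>0$, equality holds if and only if the Schubert variety is
rationally smooth. We also bound the number of regions at distance $k$ by the $2k$-th
intersection Betti number.

\section{Bruhat order and Poincar\'e polynomials}

Let $(W,S)$ be a Coxeter system of finite rank. We let $W$ act on a finite-dimensional
real space $V$ with a nondegenerate symmetric form $(\,,)$. The simple roots $\alpha_s$
are linearly independent, and $(\alpha_s,\alpha_{s'})=-\cos(\pi/m_{ss'})$. This is the
geometric representation, enlarged if its form is degenerate. Let $\Phi$ be the set of
roots, and let $t_\gamma$ be the reflection in a root $\gamma$. A point of $V$ is
{\it generic\/} if it is orthogonal to no root.

The {\it Bruhat graph\/} has edges joining $u$ and $ut_\gamma$. For $\gamma>0$, we have
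$u<ut_\gamma$ exactly when $u\gamma>0$.

\begin{theorem}\label{th:deodhar}
{\rm (Dyer \cite{D4})}
In any Coxeter group, every vertex of the Bruhat graph on $[\id,w]$ has degree at least
$\ell(w)$.
\end{theorem}

Call $w$ {\it regular\/} if all these degrees equal $\ell(w)$. The sum of the degrees is
$2P_w'(1)$. If $P_w(q)$ is {\it palindromic,} that is $P_w(q)=q^{\ell(w)}P_w(q^{-1})$,
then this sum is $\ell(w)P_w(1)$, so $w$ is regular. In a Weyl group, both properties are
equivalent to rational smoothness of the Schubert variety $X_w$, by Carrell-Peterson
\cite{C}.

For a subspace $U\subseteq V$, let $W(U)$ be generated by the reflections $t_\gamma$ with
$\gamma\in\Phi\cap U$.

\begin{theorem}\label{th:subgroups}
{\rm (Dyer \cite{D1,D2})}
The group $W(U)$ is a Coxeter group, possibly of infinite rank, with positive roots
$\Phi^+\cap U$. It is dihedral if $U$ is a plane spanned by roots. Each coset $uW(U)$ has
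a unique minimal element $b$. We have $b(\Phi^+\cap U)\subseteq\Phi^+$, and $z\mapsto bz$
is an isomorphism of directed Bruhat graphs from $W(U)$ to the coset.
\end{theorem}

For $\tau\in V$, put $W_\tau:=W(\tau^\perp)$. Write $w=b\,w_\tau$, where $b$ is minimal
in $wW_\tau$. This is the pattern map of Billey and Braden \cite{BB}. In inductions we
apply our constructions to the groups $W(U)$, acting on the same space $V$. Their simple
roots may be linearly dependent, which does not affect the arguments.

\section{Inversion hyperplane arrangements}

Let $\Inv(w):=\{\beta>0\mid w\beta<0\}$. The arrangement $\A_w$ consists of the
hyperplanes $\beta^\perp$ for $\beta\in\Inv(w)$. For $\tau\in V$, put
$$
d_w(\tau):=\#\{\beta\in\Inv(w)\mid(\beta,\tau)>0\}.
$$
The distance from the base region to a region $r$ is $d_w(-r)$. Hence
$$
R_w(q)=\sum_r q^{d_w(r)},
$$
and $R_w(q)$ is always palindromic. By Theorem~\ref{th:subgroups}, we have
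$\Inv(w_\tau)=\Inv(w)\cap\tau^\perp$. So $\A_{w_\tau}$ is the localization of $\A_w$
at $\tau$.

Call $g\in W$ {\it independent\/} if $g=t_{\gamma_1}\cdots t_{\gamma_k}$ for some linearly
independent roots $\gamma_i$. In this case
\begin{equation}\label{eq:fix}
\Fix(g)=\gamma_1^\perp\cap\dots\cap\gamma_k^\perp .
\end{equation}
Indeed, the $k$ reflections successively add multiples of $\gamma_k,\dots,\gamma_1$ to a
vector, and for a fixed vector all these multiples must vanish.

The following was proved for finite groups in \cite{HLSS}. The same argument works in
general, and we include it.

\begin{proposition}\label{prop:hlss}
At least $R_w(1)$ elements $u\le w$ are such that $w^{-1}u$ is independent.
\end{proposition}

\begin{proof}
Take a reduced word $w=s_\ell\cdots s_1$, and order the inversions as
$\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$. A broken circuit is a circuit without its last
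element. The sets of inversions containing no broken circuit are linearly independent,
and there are $R_w(1)$ of them \cite{Z}. To such a set $\{\beta_{i_1},\dots,\beta_{i_k}\}$,
with $i_1<\dots<i_k$, attach $g=t_{\beta_{i_k}}\cdots t_{\beta_{i_1}}$. Then $wg$ is given
by a subword, so $wg\le w$. By \eqref{eq:fix}, $g$ determines the span of the set, and
$\beta_{i_k}$ is the last inversion in this span. Cancelling $t_{\beta_{i_k}}$ and
repeating, we recover the set from $g$.
\end{proof}

\section{Main results}

\begin{theorem}\label{th:main}
Let $w$ be an element of any Coxeter group. If $P_w(q)$ is palindromic, then
$P_w(q)-R_w(q)$ has nonnegative coefficients. Moreover, the following are equivalent:
\begin{enumerate}
\item $P_w(q)=R_w(q)$;
\item $P_w(q)$ is palindromic, and $\A_w$ has $\#[\id,w]$ regions;
\item $P_w(q)$ is palindromic, and $w^{-1}u$ is independent for all $u\le w$.
\end{enumerate}
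\end{theorem}

We prove this in Section~\ref{sec:palindromic}. By Carter's lemma \cite{Ca}, see also
\cite[Thm.~2.1]{H}, every element of a finite Coxeter group is independent. So we obtain
the theorem of \cite{OPY,OY,MOY}, now including the noncrystallographic groups.

\begin{corollary}\label{cor:finite}
In a finite Coxeter group, $P_w(q)=R_w(q)$ if and only if $P_w(q)$ is palindromic.
\end{corollary}

\begin{example}\label{ex:affine}
Let $W$ be of type $\tilde A_3$, with generators $s_0,s_1,s_2,s_3$ arranged in a cycle.
Let $w_1$ be the longest element of $\langle s_1,s_0,s_3\rangle\cong S_4$, and put
$w=s_2s_1s_3s_2\,w_1$. The variety $X_w$ is smooth, being a bundle of complete flag
manifolds of $\mathbb C^4$ over $Gr(2,4)$. We have
$$
P_w(q)=(1+q)^2\,f(q)^2,\qquad f(q):=1+q+2q^2+q^3+q^4 .
$$
Apply $w_1$ to $\A_w$, and write $a,c,x,y$ for the linear forms
$\alpha_1,\alpha_3,\alpha_2,\alpha_0$. The ten hyperplanes are then given by
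$$
a,\ c;\qquad x,\ x+a,\ x+c,\ x+a+c;\qquad y,\ y+a,\ y+c,\ y+a+c .
$$
Fix the signs of $a$ and $c$. The four forms involving $x$ admit six sign vectors, with
distance enumerator $f(q)$. Of the two at distance $2$, one requires $|a|>|c|$ and the
other requires $|a|<|c|$. The other four impose no condition. The same holds for $y$.
So exactly two pairs of sign vectors are incompatible, and
$$
R_w(q)=P_w(q)-2q^4(1+q)^2 .
$$
There are $136$ regions and $144$ elements below $w$. Thus Corollary~\ref{cor:finite}
does not extend to infinite groups, even for smooth $X_w$.
\end{example}

Our second result needs no assumption on $w$. Let $P_{u,w}(q)$ be the Kazhdan-Lusztig
polynomials, and put $I_w(q):=\sum_{u\le w}q^{\ell(u)}P_{u,w}(q)$. For a Weyl group,
$I_w(q)=\sum_k\dim IH^{2k}(X_w)\,q^k$.

\begin{theorem}\label{th:weyl}
Let $w$ be any element of a finite Weyl group. Then
\begin{enumerate}
\item $P_w(q)-R_w(q)\in\N[q-1]$;
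\item $I_w(q)-R_w(q)\in\N[q]$.
\end{enumerate}
In particular, $R_w(q)\le P_w(q)$ for all real $q\ge1$. For any one real $q>1$, equality
holds if and only if $X_w$ is rationally smooth.
\end{theorem}

The last claim follows from (1) and Corollary~\ref{cor:finite}, because a nonzero element
of $\N[q-1]$ is positive for $q>1$. We prove (1) and (2) in Section~\ref{sec:weyl}.

\begin{example}
For the permutation $w=4231$, the coefficients of $R_w$, $P_w$ and $I_w$ are
$$
(1,4,4,4,4,1),\qquad(1,3,5,6,4,1),\qquad(1,4,7,7,4,1).
$$
So $P_w-R_w$ has a negative coefficient, while
$P_w(1+t)-R_w(1+t)=2+7t+7t^2+2t^3$.
\end{example}

\section{Foldings and their fixed cones}

For a root $\gamma$, the {\it fold\/} $\phi_\gamma:V\to V$ fixes $\xi$ if
$(\gamma,\xi)\ge0$, and sends $\xi$ to $t_\gamma\xi$ otherwise. A {\it folding\/} is a map
$\sigma=g\,\phi_{\gamma_1}\cdots\phi_{\gamma_k}$ with $g\in W$. Foldings are continuous,
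and they are closed under composition because $\phi_\gamma g=g\phi_{g^{-1}\gamma}$.

Each folding $\sigma$ has finitely many root hyperplanes, its {\it creases,} with the
following property. If $\xi$ is off the creases, then no fold of $\sigma$ is applied to a
point of its own mirror when we compute $\sigma\xi$. Near such a point, $\sigma$ agrees
with a unique element $\sigma_\xi\in W$. Put $Q(\xi):=(\xi,\xi)$ and
$K_\sigma:=\{\xi\mid\sigma\xi=\xi\}$.

\begin{lemma}\label{lem:contract}
We have $Q(\sigma\xi-\sigma\xi')\le Q(\xi-\xi')$. In the case of equality, $\sigma$ is
affine on the segment $[\xi,\xi']$, and $\sigma_\xi=\sigma_{\xi'}$ if both points are off
the creases. Consequently, $K_\sigma$ is a closed convex cone.
\end{lemma}

\begin{proof}
If $(\gamma,\xi)>0>(\gamma,\xi')$, then
$$
Q(\phi_\gamma\xi-\phi_\gamma\xi')=Q(\xi-\xi')+4(\gamma,\xi)(\gamma,\xi')<Q(\xi-\xi').
$$
If the two points lie weakly on the same side of $\gamma^\perp$, then $\phi_\gamma$ is an
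isometry on the segment. Apply this to each fold in turn. Equality holds for any two fixed
points, so the segment between them is fixed.
\end{proof}

The lemma does not require $Q$ to be positive definite. This is what lets us treat
infinite groups.

Let $\Theta=\sum a_\sigma\sigma$ be a finite formal combination of foldings with
coefficients in $\mathbb Z[q^{\pm1}]$. Its {\it multiplicities\/} are
$$
m_\Theta(g,\xi):=\sum_{\sigma_\xi=g}a_\sigma,\qquad g\in W,\ \xi\text{ generic}.
$$
Write $\Theta\equiv\Theta'$ if all multiplicities agree. The multiplicities of a
composition are determined by those of its factors, so $\equiv$ respects composition.
For example,
\begin{equation}\label{eq:reglue}
\phi_\gamma+\phi_{-\gamma}\equiv\id+t_\gamma .
\end{equation}

Fix an auxiliary Euclidean inner product $\xi\cdot\xi'$ on $V$. Let $\pr_K$ be the nearest
point projection onto a closed convex set $K$. If $K$ is a cone, then $\pr_K\eta=\tau$ if
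and only if
\begin{equation}\label{eq:proj}
\tau\in K,\qquad(\eta-\tau)\cdot\tau=0,\qquad
(\eta-\tau)\cdot\kappa\le0\ \text{ for all }\kappa\in K.
\end{equation}
Define
$$
N_\Theta(\eta,\tau):=\sum_{\pr_{K_\sigma}\eta=\tau}a_\sigma .
$$

\begin{lemma}\label{lem:project}
For any $\Theta,\eta,\tau$, the quantity $N_\Theta(\eta,\tau)$ is a finite sum of
multiplicities $m_\Theta(g,\xi)$, where the points $\xi$ can be taken arbitrarily close
to $\tau$. In particular, $\Theta\equiv\Theta'$ implies $N_\Theta=N_{\Theta'}$.
\end{lemma}

The points $\xi_g$ in the proof are modelled on the tilings of Waldspurger \cite{Wa} and
Meinrenken \cite{M}. Nearest point projections onto regions were studied in \cite{KS}.

\begin{proof}
To each folding $g\phi_{\gamma_1}\cdots\phi_{\gamma_k}$ in $\Theta$, attach the $2^k$
foldings $g\phi_{\pm\gamma_1}\cdots\phi_{\pm\gamma_k}$. By \eqref{eq:reglue}, their sum is
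equivalent to a sum of $2^k$ elements of $W$. Let $\Sigma$ be the set of all these
foldings, and let $F\subseteq W$ be the finite set of all these elements.

First let $\eta$ be in general position. For $g\in F$, put $\tau_g:=\pr_{\Fix(g)}\eta$.
The form $(\,,)$ is nondegenerate, so $(1-g)V=\Fix(g)^\perp$. Hence there is a vector
$\nu_g$ such that
$$
((1-g)\nu_g,\kappa)=(\eta-\tau_g)\cdot\kappa\qquad\text{for all }\kappa\in V.
$$
The maps $\eta\mapsto\tau_g\in\Fix(g)$ and $\eta\mapsto\nu_g\in V/\Fix(g)$ are linear and
onto. So, for $\eta$ outside finitely many hyperplanes, no crease of a folding in $\Sigma$
contains both $\tau_g$ and $\nu_g$. Fix $\epsilon>0$ so small that, for every $g\in F$,
the segment from $\tau_g$ to $\xi_g:=\tau_g+\epsilon\nu_g$ avoids the creases, except
possibly at $\tau_g$. Say that $\sigma\in\Sigma$ {\it meets\/} $g$ if $\sigma_{\xi_g}=g$.
We make three claims.

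I. If $\sigma$ meets $g$, then $\pr_{K_\sigma}\eta=\tau_g$. By continuity,
$\tau_g\in K_\sigma$. For $\kappa\in K_\sigma$, Lemma~\ref{lem:contract} gives
$Q(g\xi_g-\kappa)\le Q(\xi_g-\kappa)$. This means that $((1-g)\xi_g,\kappa)\le0$, that is
$(\eta-\tau_g)\cdot\kappa\le0$. So \eqref{eq:proj} holds.

II. A folding $\sigma\in\Sigma$ meets at most one element. If it meets $g$ and $g'$, then
$\tau_g=\tau_{g'}$ by I, so $(1-g)\xi_g=(1-g')\xi_{g'}$. Thus
$\sigma\xi_g-\sigma\xi_{g'}=\xi_g-\xi_{g'}$. The equality case of
Lemma~\ref{lem:contract} gives $g=g'$.

III. Each $\sigma\in\Sigma$ meets exactly one element. A linear map $g\in F$ meets itself
and nothing else. So each of the above families of $2^k$ foldings has $2^k$ meetings in
total. Now use II.

For arbitrary $\eta$, choose a small $\delta>0$ such that no point
$\pr_{K_\sigma}\eta\ne\tau$ lies within $2\delta$ of $\tau$. Apply the above to a point
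$\eta'$ in general position with $|\eta'-\eta|<\delta$. Projections do not increase
distances, so $\pr_{K_\sigma}\eta=\tau$ exactly when
$|\pr_{K_\sigma}\eta'-\tau|<\delta$. Therefore
$$
N_\Theta(\eta,\tau)=\sum_{g\in F,\ |\tau_g-\tau|<\delta}m_\Theta(g,\xi_g),
$$
where each $\xi_g$ may be replaced by a nearby generic point. For the last statement,
apply this to $\Theta-\Theta'$.
\end{proof}

The next lemma moves projections away from the origin. The brackets denote $1$ or $0$
according to whether a statement is true or false.

\begin{lemma}\label{lem:sweep}
Fix $\eta$ and $\mathbf n\ne0$, and put $L:=\{\xi\mid\mathbf n\cdot\xi=1\}$. For
$\tau\in L$ and $M>0$, let $\eta_\tau$ be the point of the line
$M\eta+\mathbb R\mathbf n$ with $(\eta_\tau-\tau)\cdot\tau=0$. Let $K$ be a closed convex
cone in the half-space $\mathbf n\cdot\xi\ge0$. Then, for all large $M$,
$$
[\pr_K\eta=0]=[\pr_K(\eta+M\mathbf n)=0]
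+\sum_{\tau\in L,\ \eta\cdot\tau\le0}[\pr_K\eta_\tau=\tau].
$$
If $K$ meets $L$, then the first term on the right is zero.
\end{lemma}

\begin{proof}
If $K$ misses $L$, then $\mathbf n\cdot K=0$ and the claim is clear. Otherwise $K$ is the
closure of the cone over $K\cap L$, and the first term on the right vanishes for large
$M$. For $\kappa,\tau\in L$, we have
$(\eta_\tau-\tau)\cdot\kappa=(M\eta-\tau)\cdot(\kappa-\tau)$. By \eqref{eq:proj}, we have
$\pr_K\eta_\tau=\tau$ exactly when $\tau$ equals $\tau_K:=\pr_{K\cap L}(M\eta)$.

If $\pr_K\eta=0$, then $\eta\cdot\tau_K\le0$. If not, then $\eta\cdot\kappa>0$ for some
$\kappa\in K\cap L$. The inequality $|\tau_K-M\eta|\le|\kappa-M\eta|$ then gives
$2M\,\eta\cdot\tau_K\ge2M\,\eta\cdot\kappa-|\kappa|^2$, which is positive for large $M$.
\end{proof}

\section{A recursive bound for the polynomials $R_w(q)$}

Let $\HH$ be the Hecke algebra of $W$ over $\mathbb Z[q^{\pm1}]$, with standard basis
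$T_u$ and $T_s^2=(q-1)T_s+q$. Let $\chi$ be the character with $\chi(T_u)=q^{\ell(u)}$.
For generic $\xi$, let $M_\xi$ be the free module with basis $e_u$, $u\in W$, and put
$$
T_se_u:=\begin{cases}
q\,e_{su}&\text{if }(\alpha_s,u\xi)>0,\\
e_{su}+(q-1)\,e_u&\text{otherwise.}
\end{cases}
$$
These are twisted modules in the sense of Dyer \cite{D3}. To check the relations, let
$W_J$ be a finite standard parabolic subgroup. In each coset $W_Ju$, choose $u$ so that
$u\xi$ is positive on the simple roots of $J$. Then $e_{zu}\mapsto q^{-\ell(z)}T_z$
identifies the span of this coset with the regular module.

For $h\in\HH$, let $m_h(u,\xi)$ be the coefficient of $e_u$ in $he_\id$. Write $h$ as a
polynomial in the $T_s$ and substitute
$$
T_s\mapsto s+(q-1)\,\phi_{-\alpha_s}.
$$
The result is a combination of foldings with multiplicities $m_h$ and with coefficient sum
$\chi(h)$. We say that it {\it represents\/} $h$. By \eqref{eq:reglue}, the element
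$1+T_s$ is represented, up to equivalence, by $\phi_{\alpha_s}+q\,\phi_{-\alpha_s}$.

\begin{lemma}\label{lem:wall}
Let $h$ be a combination of the $T_v$ with $v\le w$. Let $\Gamma$ be the set of positive
roots that label edges of the Bruhat graph on $[\id,w]$. Then $m_h(u,\xi)=0$ unless
$u\le w$, and $m_h(u,\xi)$ depends only on the signs of $\xi$ on $\Gamma$. If all these
signs are positive, then $m_h(u,\xi)=q^{\ell(u)}[T_u]h$.

Let $\xi,\xi'$ lie in adjacent regions of the arrangement defined by $\Gamma$, with
$\gamma\in\Gamma$ and $(\gamma,\xi)>0>(\gamma,\xi')$. Then, for $u<u'=ut_\gamma$,
\begin{align*}
m_h(u',\xi')&=q^{-1}m_h(u',\xi),\\
m_h(u,\xi')&=m_h(u,\xi)+(1-q^{-1})\,m_h(u',\xi).
\end{align*}
\end{lemma}

\begin{proof}
Computing $he_\id$ along reduced words involves only expressions $T_se_v$ with
$v,sv\le w$. This gives the first three claims.

Define a linear map $\Lambda:M_\xi\to M_{\xi'}$ on each pair $u<u'=ut_\gamma$ by
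$\Lambda e_u=e_u$ and $\Lambda e_{u'}=q^{-1}e_{u'}+(1-q^{-1})e_u$. Since
$\Lambda e_\id=e_\id$, it suffices to show that $\Lambda T_se_v=T_s\Lambda e_v$ whenever
$v,sv\le w$.

Suppose that $\{v,sv\}$ is one of the pairs $\{u,u'\}$. Then
$\Lambda T_se_u=e_{u'}+(q-1)e_u=T_s\Lambda e_u$. The claim for $e_{u'}=q^{-1}T_se_u$
follows from the quadratic relation.

Otherwise, left multiplication by $s$ preserves the order in the pair $\{v,vt_\gamma\}$.
Let $\tau$ be an interior point of the common wall of the two regions. Both
$(\alpha_s,v\xi)$ and $(\alpha_s,v\xi')$ have the sign of $(\alpha_s,v\tau)$. If
$vt_\gamma<v$, then $vt_\gamma,svt_\gamma\le w$, and $(\alpha_s,vt_\gamma\xi')$ has this
sign too. So $T_s$ acts by the same rule on all the basis vectors involved, and it
commutes with $\Lambda$.
\end{proof}

Let $\mathcal C$ be either $\N[q^{\pm1}]$ or $\N[q-1]$. Write $f\succeq f'$ if
$f-f'\in\mathcal C$.

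\begin{definition}\label{def:admissible}
Consider a class of pairs, each consisting of a group $W(U)$ and an element $w$ of it.
Suppose that each pair is given an element $h_w$ of the Hecke algebra of $W(U)$. The
family $(h_w)$ is {\it admissible\/} if it has the following properties.
\begin{enumerate}
\item[(A1)] We have $h_\id=1$. If $w\ne\id$, then $h_w\in(1+T_s)\HH$ for some simple
reflection $s$ with $sw<w$.
\item[(A2)] All multiplicities satisfy $m_{h_w}(u,\xi)\succeq0$.
\item[(A3)] For every $\tau\in V$, the element $w_\tau$ of $W_\tau$ is in the class. For
$z\in W_\tau$ and generic $\xi$ near $\tau$, we have
$$
m_{h_w}(bz,\xi)\succeq q^{d_w(\tau)}\,m_{h_{w_\tau}}(z,\xi),
\qquad\text{where }w=b\,w_\tau.
$$
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:bound}
For an admissible family, we have $\chi(h_w)\succeq R_w(q)$.
\end{proposition}

\begin{proof}
Take a combination representing $h_w$, and compose it on the left with $w^{-1}$. Call the
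result $\Theta_w$, so that $m_{\Theta_w}(g,\xi)=m_{h_w}(wg,\xi)$. Put $N_w:=N_{\Theta_w}$
and
$$
N'_w(\eta,\tau):=\sum_{\pr_{\bar r}\eta=\tau}q^{d_w(r)},
$$
where $r$ runs over the regions of $\A_w$. We show by induction on $\#\Inv(w)$ that
\begin{equation}\label{eq:claim}
N_w(\eta,0)\succeq N'_w(\eta,0)\qquad\text{for all }\eta .
\end{equation}
The proposition is the case $\eta=0$. For $w=\id$ the two sides are equal, so let
$w\ne\id$.

First suppose that $\tau$ is not orthogonal to all inversions of $w$. By (A2) and (A3), the
combination $\Theta_w-q^{d_w(\tau)}\Theta_{w_\tau}$ has multiplicities in $\mathcal C$ near
$\tau$. The foldings of $W_\tau$ commute with translation by $\tau$. So
Lemma~\ref{lem:project} and the induction hypothesis give, for every $\eta$,
\begin{equation}\label{eq:local}
\begin{split}
N_w(\eta,\tau)&\succeq q^{d_w(\tau)}N_{w_\tau}(\eta-\tau,0)\\
&\succeq q^{d_w(\tau)}N'_{w_\tau}(\eta-\tau,0)=N'_w(\eta,\tau).
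\end{split}
\end{equation}
The last equality holds because $\A_w$ and $\A_{w_\tau}$ coincide near $\tau$.

Next write $h_w=(1+T_s)h'$ as in (A1), and let $\Theta'$ represent $h'$. Then
$\Theta_w\equiv\Theta^++\Theta^-$, where
$$
\Theta^+:=w^{-1}\phi_{\alpha_s}\Theta',\qquad
\Theta^-:=q\,w^{-1}\phi_{-\alpha_s}\Theta'.
$$
Put $\beta:=w^{-1}\alpha_s$, so that $-\beta\in\Inv(w)$. The foldings in $\Theta^\pm$ take
values in the half-space $V^\pm:=\{\xi\mid\pm(\beta,\xi)\ge0\}$. Hence their fixed cones
lie in $V^\pm$. For the same reason, $m_{\Theta^\pm}(g,\xi)$ equals $m_{\Theta_w}(g,\xi)$
if $g\xi\in V^\pm$, and it is zero otherwise. So $N_{\Theta^\pm}\succeq0$, by (A2) and
Lemma~\ref{lem:project}.

Choose $\mathbf n$ with $\mathbf n\cdot\xi=(\beta,\xi)$. Apply Lemma~\ref{lem:sweep}, with
one large $M$, to the fixed cones of $\Theta^+$ and to the closed regions in $V^+$. The
foldings of $\Theta^-$ fix no point of $L$, so $N_{\Theta^+}(\,\cdot\,,\tau)=N_w(\,\cdot\,,\tau)$
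for $\tau\in L$. By \eqref{eq:local},
\begin{align*}
N_{\Theta^+}(\eta,0)
&=N_{\Theta^+}(\eta+M\mathbf n,0)+\sum_{\tau\in L,\ \eta\cdot\tau\le0}N_w(\eta_\tau,\tau)\\
&\succeq\sum_{\tau\in L,\ \eta\cdot\tau\le0}N'_w(\eta_\tau,\tau)
=\sum_{r\subseteq V^+,\ \pr_{\bar r}\eta=0}q^{d_w(r)}.
\end{align*}
The same argument applies to $\Theta^-$ and $V^-$. Each region lies in exactly one of the
two half-spaces, so the sum of the two inequalities is \eqref{eq:claim}.
\end{proof}

\section{Palindromic intervals}\label{sec:palindromic}

In this section, $w$ is regular and $h_w:=\sum_{u\le w}T_u$. For $u\le w$ and $\tau\in V$,
put
\begin{align*}
E(u)&:=\{\beta\in\Phi\mid u\beta<0,\ ut_\beta\le w\},\\
d(u,\tau)&:=\#\{\beta\in E(u)\mid(\beta,\tau)>0\}.
\end{align*}
Thus $E(u)$ has one root for each edge at $u$, and $d(w,\tau)=d_w(\tau)$.

\begin{lemma}\label{lem:connection}
If $u,u'\le w$, $u'=ut_\gamma$, and $(\gamma,\tau)=0$, then $d(u,\tau)=d(u',\tau)$.
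\end{lemma}

The first half of the proof is Hultman's argument on broken rhombi \cite{H}. See also
\cite[Sect.~3]{GG2}.

\begin{proof}
Let $\Pi$ be a plane spanned by roots. By Theorem~\ref{th:subgroups}, each nonempty
intersection of $[\id,w]$ with a coset of $W(\Pi)$ is a finite lower ideal in a dihedral
group. Two of its elements are adjacent exactly when their lengths have opposite parity.
If the ideal is principal, then all its degrees are equal. If not, it has two maximal
elements, of some dihedral length $k$. Then the elements of length $\equiv k\pmod 2$ have
degree $k$, and the others have degree $k+1$.

We claim that all these ideals are principal. Suppose not. Among all elements that lie
just below the two maxima of a nonprincipal ideal, choose $y$ with $\ell(y)$ maximal. Let
$x=yt_\beta$ be one of the two maxima. The planes through $\beta$ partition the other edges
at $x$ and at $y$. In the chosen plane, $y$ has more edges than $x$. If $x$ had more edges
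in another plane, then that ideal would be nonprincipal, and $x$ would not be maximal in
it. Some $y'\ge x$ would then lie just below its maxima, contrary to the choice of $y$. So
$y$ has larger degree than $x$, which contradicts regularity.

It now suffices to compare the contributions to $d(u,\tau)$ and $d(u',\tau)$ of each plane
$\Pi\ni\gamma$ that is not orthogonal to $\tau$. Let $b$ be minimal in $uW(\Pi)$, and let
$D\subset\Pi^*$ be the fundamental chamber of $W(\Pi)$. Represent $bz$ by the chamber
$z^{-1}D$. The chambers form a path or a cycle, and our principal ideal is an arc of it.
The chambers $D_u$ and $D_{u'}$ are mirror images in the line $\gamma=0$. So the part of
the arc between them crosses a ray of this line.

The sets $E(u)\cap\Pi$ and $E(u')\cap\Pi$ have the same size, and each contains one of
$\pm\gamma$. So we may replace $\tau$ by $-\tau$, and assume that $\tau$ restricts to a
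point of this ray. The roots of $E(u)\cap\Pi$ are negative on $D_u$. Hence those positive
on $\tau$ correspond to edges whose walls strictly separate $D_u$ from the ray. Every such
wall does give an edge, because it reflects $D_u$ to a chamber between $D_u$ and $D_{u'}$.
The same holds for $D_{u'}$, and by symmetry the two numbers of walls are equal.
\end{proof}

\begin{lemma}\label{lem:regular}
For $u\le w$, we have $m_{h_w}(u,\xi)=q^{d(u,\xi)}$. For every $\tau$, the element
$w_\tau$ is regular, $[\id,w]\cap wW_\tau=b\,[\id,w_\tau]$, and $d(u,\tau)=d_w(\tau)$ on
this set.
\end{lemma}

\begin{proof}
The first formula holds in the fundamental chamber. Move to $\xi$ along a segment in
general position, and apply Lemma~\ref{lem:wall} at each wall $\gamma^\perp$. Let
$u<u'=ut_\gamma\le w$. At the crossing point, $d(u,\cdot)$ and $d(u',\cdot)$ have a common
value $k$, by Lemma~\ref{lem:connection}. The pair of multiplicities changes from
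$(q^k,q^{k+1})$ to $(q^{k+1},q^k)$, as the formula requires. If $u\le w$ and
$ut_\gamma\not\le w$, then neither side of the formula changes.

The set $\mathcal I:=\{z\in W_\tau\mid bz\le w\}$ is a lower ideal, so its Bruhat graph is
connected. By Lemma~\ref{lem:connection}, both $d(bz,\tau)$ and $d(bz,-\tau)$ are constant
on $\mathcal I$. Since $w$ is regular, all vertices of $\mathcal I$ have the same degree in
$\mathcal I$ as $w_\tau$, namely $\#\Inv(w_\tau)$. By Theorem~\ref{th:deodhar}, each vertex
of $[\id,w_\tau]\subseteq\mathcal I$ has at least this many edges inside $[\id,w_\tau]$.
So $w_\tau$ is regular, and connectedness gives $\mathcal I=[\id,w_\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\mathcal C=\N[q^{\pm1}]$ and the class of regular elements. If $sw<w$, then
$[\id,w]$ is stable under left multiplication by $s$, which gives (A1).
Lemma~\ref{lem:regular} gives (A2), and it gives (A3) with equality. So
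$P_w(q)-R_w(q)\in\N[q]$ for regular $w$, by Proposition~\ref{prop:bound}. This proves the
first statement.

Since $R_w(q)$ is palindromic, the equivalence of (1) and (2) follows.
Proposition~\ref{prop:hlss} shows that (2) implies (3).

Assume (3). By Lemma~\ref{lem:regular}, the sum of $(-1)^{\ell(w)-\ell(u)}$ over
$u\in[\id,w]\cap wW_\tau$ is $1$ if $w_\tau=\id$, and $0$ otherwise. The first case occurs
exactly when $\tau$ lies in a region of $\A_w$. By \eqref{eq:fix}, we have $u\in wW_\tau$
exactly when $\tau\in\Fix(w^{-1}u)$, and the codimension of $\Fix(w^{-1}u)$ has the parity
of $\ell(w)-\ell(u)$. In terms of indicator functions,
$$
\sum_r\mathbf 1_r=\sum_{u\le w}(-1)^{\operatorname{codim}\Fix(w^{-1}u)}\,
\mathbf 1_{\Fix(w^{-1}u)}.
$$
Apply the Euler characteristic, which assigns $(-1)^k$ to a relatively open convex
polyhedral cone of dimension $k$. Every term on either side contributes $(-1)^{\dim V}$.
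So $R_w(1)=\#[\id,w]$, which is (2).
\end{proof}

\section{Weyl groups}\label{sec:weyl}

Let $W$ be a finite Weyl group with fundamental chamber $D$. The groups $W_\tau$ are
parabolic, so they are again Weyl groups. For $\xi\in yD$, the map
$e_u\mapsto q^{-\ell(uy)}T_{uy}$ identifies $M_\xi$ with $\HH$. Hence
\begin{equation}\label{eq:structure}
m_h(u,\xi)=q^{\ell(uy)-\ell(y)}\,[T_{uy}](hT_y).
\end{equation}

Fix $w$ and $\tau$, and let $y$ be the shortest element with $\tau\in y\bar D$. Then
$W_\tau=yW_Jy^{-1}$ for some $J\subseteq S$. Both $y$ and $x:=by$ lie in the set $W^J$ of
minimal coset representatives. We identify the Coxeter group $W_\tau$ with $W_J$ by
conjugation, and put
$$
\res(h):=\sum_{z\in W_J}c_zT_z,\qquad c_z:=q^{\ell(x)-\ell(y)}\,[T_{xz}](hT_y).
$$
A generic point $\xi$ near $\tau$ lies in $yy'D$ for some $y'\in W_J$. Since
$T_{yy'}=T_yT_{y'}$, formula \eqref{eq:structure} gives
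\begin{equation}\label{eq:res}
m_h(bz,\xi)=m_{\res(h)}(z,\xi).
\end{equation}
In particular, $c_z=q^{-\#\Inv(z)}\,m_h(bz,\xi)$ for $\xi\in yD$.

Suppose that $h$ is $T_w$ plus a combination of the $T_v$ with $v<w$.
Lemma~\ref{lem:wall} gives $m_h(w,\xi)=q^{d_w(\xi)}$. Therefore
\begin{equation}\label{eq:top}
c_{w_\tau}=q^{d_w(\tau)},\qquad c_z=0\ \text{ for }z>w_\tau .
\end{equation}

Put $C_w:=\sum_{u\le w}P_{u,w}(q)\,T_u$. The next theorem is the numerical form of the
decomposition theorem for hyperbolic localization, see \cite[Sect.~4]{BB}.

\begin{theorem}\label{th:GH}
{\rm (Grojnowski-Haiman \cite[Sect.~3]{GH})}
Let $W$ be a Weyl group, $J\subseteq S$, and $y\in W^J$. Then $C_wT_y$ is a combination of
the elements $T_xC_z$, for $x\in W^J$ and $z\in W_J$, with coefficients in $\N[q^{\pm1}]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:weyl}(2)]
Take $\mathcal C=\N[q^{\pm1}]$ and $h_w=C_w$, so that $\chi(h_w)=I_w(q)$. Property (A1)
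holds because $P_{u,w}=P_{su,w}$ when $sw<w$. Property (A2) follows from
\eqref{eq:structure} and Theorem~\ref{th:GH} with $J=\emptyset$. By Theorem~\ref{th:GH},
$\res(C_w)$ is a nonnegative combination of the $C_z$. By \eqref{eq:top}, the coefficient
of $C_{w_\tau}$ is $q^{d_w(\tau)}$. Now (A3) follows from \eqref{eq:res} and from (A2) for
$W_\tau$. Apply Proposition~\ref{prop:bound}.
\end{proof}

From now on, $\mathcal C=\N[q-1]$ and $h_w=\sum_{u\le w}T_u$. Put
$f_y(z):=[T_z](h_wT_y)$, and let $\deg0:=-\infty$.

\begin{lemma}\label{lem:degree}
If the roots $\gamma$, $y\gamma$ and $z\gamma$ are positive, then
$\deg f_y(z)\ge\deg f_y(zt_\gamma)$.
\end{lemma}

\begin{proof}
Let $G$ be a split reductive group over a finite field with Weyl group $W$, and let
$B\supset T$ be a Borel subgroup and a split maximal torus. Put
$$
Z:=\{(gB,g'B)\mid gB\in X_w,\ g^{-1}g'\in ByB\}.
$$
The second projection $\pi:Z\to G/B$ is $B$-equivariant. Its fiber over $zB$ is
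$X_w\cap zBy^{-1}B/B$. By Iwahori's description of $\HH$ as a convolution algebra, this
fiber has $f_y(z)$ points over $\mathbb F_q$. So its dimension is $\deg f_y(z)$.

The fiber is a closed $T$-stable subset of the cell $zBy^{-1}B/B$, and a one-parameter
subgroup of $T$ contracts this cell to the point $zy^{-1}B$. Thus every irreducible
component of the fiber contains $\zeta_z:=(zy^{-1}B,zB)$.

Let $z'=zt_\gamma$, and assume that $f_y(z')\ne0$. The root $\mu=z\gamma$ is positive, and
so are $z^{-1}\mu$ and $(zy^{-1})^{-1}\mu$. Hence the orbit of $\zeta_{z'}$ under the root
subgroup $U_\mu\subset B$ has the limit $\zeta_z$, which lies in $Z$. Along the orbit, the
local dimension of the fibers of $\pi$ is $\deg f_y(z')$. By Chevalley's semicontinuity
theorem, it is at least this large at $\zeta_z$.
\end{proof}

\begin{lemma}\label{lem:count}
For $u\le w$, write $m_{h_w}(u,\xi)=q^{d_u(\xi)}\,n(u,\xi)$. Then $n(u,\xi)$ is a nonzero
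polynomial, and $n(u,\xi)\succeq q^{\deg n(u,\xi)}$.
\end{lemma}

\begin{proof}
Let $\xi\in yD$. We use induction on $\ell(y)$. For $y=\id$, we have $n=1$. Let $ys>y$,
$\xi'\in ysD$, and $\gamma=y\alpha_s$. By Lemma~\ref{lem:wall}, the value $n(u,\cdot)$
changes only if $u<u':=ut_\gamma\le w$. In that case
$$
n(u,\xi')=n(u,\xi)+(q-1)\,q^j\,n(u',\xi),\qquad j:=d_{u'}(\xi)-d_u(\xi)-1.
$$
We have $2d_u(\xi)=\ell(u)+\ell(uy)-\ell(y)$ and $u'y=uys>uy$. So
$2j=\ell(u')-\ell(u)-1\ge0$.

Put $a:=\deg n(u,\xi)$ and $c:=j+\deg n(u',\xi)$. Apply Lemma~\ref{lem:degree} to $z=uy$
and the root $\alpha_s$. By \eqref{eq:structure}, it gives $a\ge c$. Therefore
$$
n(u,\xi')\succeq q^a+(q-1)\,q^c\succeq q^{\max(a,\,c+1)},
$$
and the last exponent is the degree of $n(u,\xi')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weyl}(1)]
Property (A1) holds as in Section~\ref{sec:palindromic}. By the definition of $M_\xi$,
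every $T_v$ has multiplicities in $\N[q-1]$, which gives (A2).

Consider the coefficients $c_z$ of $\res(h_w)$. For $\xi\in yD$, we have
$d_{bz}(\xi)\ge\#\Inv(z)$. So each nonzero $c_z$ is $n(bz,\xi)$ times a nonnegative power
of $q$, and Lemma~\ref{lem:count} gives $c_z\succeq q^{\deg c_z}$.

Let $z<zt_\gamma$ be an edge of $W_J$ with $\gamma>0$. Then $xz\gamma$ and $y\gamma$ are
positive, so $\deg c_z\ge\deg c_{zt_\gamma}$ by Lemma~\ref{lem:degree}. Together with
\eqref{eq:top}, this shows that $\deg c_z\ge d_w(\tau)$ for all $z\le w_\tau$. Hence
$$
\res(h_w)-q^{d_w(\tau)}h_{w_\tau}\in\sum_z\N[q-1]\,T_z .
$$
Now \eqref{eq:res} gives (A3), and Proposition~\ref{prop:bound} finishes the proof.
\end{proof}

\section{Final remarks}

Theorem~\ref{th:main} holds for all Coxeter groups, but we have proved
Theorem~\ref{th:weyl} only for finite Weyl groups. Proposition~\ref{prop:bound} is general.
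To remove the restriction, one needs analogues of Lemma~\ref{lem:degree} and
Theorem~\ref{th:GH} for arbitrary points $\tau$, including those outside the Tits cone.

\medskip

Our proof of Corollary~\ref{cor:finite} is uniform, but it does not produce the bijection
between regions and elements of $[\id,w]$ that was asked for in \cite{OPY}.

\medskip

Finally, the following statement would strengthen Theorem~\ref{th:weyl}(1). We have not
been able to prove it, even for permutations.

\begin{conjecture}
For every element $w$ of a Coxeter group, there is an injection $r\mapsto u_r$ from the
regions of $\A_w$ to $[\id,w]$ such that $\ell(u_r)\ge d_w(r)$.
\end{conjecture}

\end{document}
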